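\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ttheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\avg}{avg}

\title[Regular quantizations in complexity one]{Regular quantizations of manifolds with a torus action of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Arezzo, Loi and Zuddas conjectured that a K\"ahler metric on a projective manifold is homogeneous as soon as infinitely many of its multiples are balanced. We prove this in every dimension and for every polarization when the manifold has a torus action of complexity at most one. This classifies the regular quantizations of such manifolds. The main step is a restriction on the poles of Bochner coordinates, which holds without any symmetry.
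\end{abstract}
\maketitle

\section{Introduction}
A K\"ahler metric $\omega$ in the class of an ample line bundle is \emph{balanced} if its Bergman function is constant \cite{Do}. When all multiples $k\omega$ are balanced, one speaks of a \emph{regular quantization}. This is the setting in which Cahen, Gutt and Rawnsley developed Berezin's quantization \cite{CGR}. Homogeneous metrics on flag manifolds are regular. Arezzo, Loi and Zuddas \cite{ALZ} conjectured a strong converse: on a compact manifold, a metric with infinitely many balanced multiples is homogeneous.

They confirmed this for curves, for polarizations containing a K\"ahler--Einstein metric of non-positive scalar curvature, for anticanonically polarized toric K\"ahler--Einstein manifolds of dimension at most four, and for the classes of the Arezzo--Pacard metrics on blowups. Compactness is essential, since the Simanca metric on the blowup of $\CC^2$ is regular \cite{CL}. For the anticanonical polarization the question is part of the classification of projectively induced K\"ahler--Einstein metrics; see \cite{CaL} for surfaces and \cite{three} for threefolds.

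Here we settle the conjecture for $n$-dimensional manifolds on which a torus of dimension $n-1$ acts effectively. Neither the dimension nor the polarization is restricted, and the manifold need not be Fano.

\begin{ttheorem}[See Theorem~\ref{thm:main}]
Let $(X,L)$ be a polarized manifold with a torus action of complexity at most one. If a K\"ahler metric $\omega\in c_1(L)$ has infinitely many balanced multiples, then it is homogeneous, and
\[X\cong X'\times\PP^{n_1}\times\dots\times\PP^{n_s},\]
where $X'$ is a point, a quadric of dimension $3$ or $4$, or the manifold of full flags in $\CC^3$.
\end{ttheorem}

\noindent We do not settle the conjecture for manifolds with less symmetry, although Sections~\ref{sec:balanced} and~\ref{sec:polar} apply to them as well.

The argument runs as follows. The Bergman kernel attaches to each point $w$ a divisor $H_w$, called its polar divisor. The Bochner coordinates centered at $w$ are rational functions with poles on $H_w$. We compute the length of a tangent vector at $w$ in two ways: as a residue of a weighted $L^2$-norm, and by a Crofton formula. The two answers can only agree if equality holds in a Cauchy--Schwarz inequality. As a consequence, each Bochner coordinate is a sum of functions whose polar divisor is a single component of $H_w$.

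For instance, let $X$ be the del Pezzo surface of degree $6$ and $w$ a torus fixed point. Then $H_w$ consists of four $(-1)$-curves. None of them is the polar divisor of a rational function, so $X$ is excluded for all polarizations at once. In general, we apply the same observation at each vertex of the weight polytope. It forces the generators of the Cox ring to have only as many different degrees as the Picard number, and smoothness then leaves a short list.

Section~\ref{sec:balanced} derives the integral identities we need. Section~\ref{sec:polar} uses them to study polar divisors. In Section~\ref{sec:tvars} we bring in the torus action and determine the grading of the Cox ring. The classification is carried out in Section~\ref{sec:class}, and Section~\ref{sec:app} records two special cases.

\section{Balanced metrics and the diastasis}\label{sec:balanced}
Let $X$ be a connected complex projective manifold of dimension $n$, and $L$ an ample line bundle with a Hermitian metric whose curvature $\omega$ is K\"ahler. We write $e^{-\varphi}$ for the squared norm of a local frame, $\nu$ for the probability measure proportional to $\omega^n$, and $N(k)=\chi(X,L^{\otimes k})$.

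\begin{definition}
The multiple $k\omega$ is \emph{balanced} if $\sum_i|s_i|^2e^{-k\varphi}$ is constant, where $(s_i)$ is an $L^2(\nu)$-orthonormal basis of $H^0(X,L^{\otimes k})$. We call $\omega$ \emph{weakly regular} if this holds for all $k$ in an infinite set $\K$.
\end{definition}

We use the following known facts.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item A weakly regular metric has constant scalar curvature \cite{Lu}, \cite[Section~2]{ALZ}.
\item If $b_1(X)=0$ and $\omega$ has constant scalar curvature, then $\Aut^0(X)$ is the complexification of the connected isometry group of $\omega$. In particular it is reductive \cite{Li}.
\end{enumerate}
\end{theorem}

\emph{From now on $\omega$ is weakly regular.} After discarding finitely many elements of $\K$, the bundle $L^{\otimes k}$ is very ample with $N(k)$ independent sections for all $k\in\K$. The kernel
\[K_k(z,w)=N(k)^{-1}\sum_i s_i(z)\overline{s_i(w)}\]
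is holomorphic on $X\times\overline X$, where $\overline X$ is the conjugate manifold, and it equals $e^{k\varphi}$ on the diagonal. Hence $K_k^l=K_l^k$ for $k,l\in\K$. We replace $L$ by a power so that $1\in\K$; the elements of $\K$ are then rational numbers with bounded denominators. Put $F=K_1$.

Following Calabi \cite{Ca}, define the \emph{diastasis} and the \emph{polar divisor} of $w\in X$ by
\[D_w(z)=-\log\frac{|F(z,w)|^2}{F(z,z)F(w,w)},\qquad H_w=\Div F(\cdot,w).\]
The set $U_w=X\setminus H_w$ is affine. On it, $D_w$ is a proper real analytic function. It is positive except at $w$, where it has a nondegenerate minimum equal to $0$. The diastasis depends only on the metric, so holomorphic isometries preserve it.

For $v\in T_w\overline X$ the \emph{Bochner coordinate}
\[\zeta_v(z)=\partial_v\log F(z,\cdot)-\partial_v\log F(w,\cdot)\]
is a regular function on $U_w$, independent of frames and vanishing at $w$. The differentials $d\zeta_v$ span the cotangent space at $w$. We write $|v|^2$ for the Levi form of $\varphi$ evaluated on $v$.

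The next lemma lets us pass from $\K$ to arbitrary real exponents.

\begin{lemma}\label{lem:laplace}
Let $g$ be real analytic on $U_w$, and let $Q$ be a rational function vanishing at infinity. Suppose that $\int g\,e^{-kD_w}d\nu$ converges absolutely and equals $Q(k)$ for a sequence $k\to\infty$. Then $G(t)=\int_{D_w\le t}g\,d\nu$ is the exponential polynomial with Laplace transform $Q(k)/k$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the real or imaginary part of the difference of the two functions. It is continuous and grows at most exponentially, and its Laplace transform vanishes along the sequence. Integrals of bounded subanalytic functions over bounded subanalytic families are definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ \cite{CLR}. So $\Delta$ is definable on bounded intervals. If $\Delta\ne0$ and $t_0$ is the minimum of its support, then $\Delta$ has a constant nonzero sign on some interval $(t_0,t_0+\epsilon)$. Its Laplace transform is then nonzero for all large $k$, a contradiction.
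\end{proof}

\begin{proposition}\label{prop:identities}
We have $N(0)=1$. For all $w\in X$ and all real $k>0$,
\begin{align}
\int f\,e^{-kD_w}d\nu&=\frac{f(w)}{N(k)},\label{eq:mean}\\
\int|\zeta_v|^2e^{-kD_w}d\nu&=\frac{|v|^2}{kN(k)}.\label{eq:norm}
\end{align}
Here $f$ is any regular function on $U_w$ for which the integral converges absolutely. Moreover, $\int D_w\,d\nu$ is independent of $w$.
\end{proposition}
\begin{proof}
For $k\in\K$ every section $s$ satisfies
\[\int s\,\overline{K_k(\cdot,w)}\,e^{-k\varphi}d\nu=s(w)/N(k).\]
Given $f$, the product $fK_k(\cdot,w)$ is a holomorphic section for large $k\in\K$. This gives \eqref{eq:mean} for such $k$. Next choose a frame with $\varphi(w)=0$ and $d\varphi(w)=0$, so that $\partial_vK_k=k\zeta_vK_k(\cdot,w)$. Differentiating the reproducing formula in $w$ and inserting $s=\zeta_vK_k(\cdot,w)$ gives \eqref{eq:norm} for $k\in\K$.

Now we apply Lemma~\ref{lem:laplace} three times. With $g=1$ it shows that $\int e^{-kD_w}d\nu=1/N(k)$ when $\operatorname{Re}k$ is large. The left side is holomorphic and bounded for $\operatorname{Re}k>0$. So the identity holds there, $N$ has no zero with $\operatorname{Re}k\geq0$, and $N(0)=1$. Differentiating at $k=0$ gives the last claim.

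With $g=f-f(w)$ we get $G=0$, which implies \eqref{eq:mean}. With $g=|\zeta_v|^2$ we get $G(t)=O(t)$, by what we just learned about the zeros of $N$. Hence \eqref{eq:norm} holds for all $k>0$.
\end{proof}

\section{Polar divisors}\label{sec:polar}
\subsection{The Complement of a Polar Divisor}

\begin{proposition}\label{prop:morse}
The only critical point of $D_w$ on $U_w$ is $w$.
\end{proposition}
\begin{proof}
Suppose that $z\neq w$ is critical. Use frames of unit length at $z$ and $w$, and for $k\in\K$ put $f_k=K_k(\cdot,z)^2/K_k(\cdot,w)^2$. Then $|f_k|e^{-kD_w}=e^{-kD_z}$. So \eqref{eq:mean} applies, and
\[I_k:=\Big|\int f_k\,e^{-kD_w}d\nu\Big|=\frac{e^{-kD_z(w)}}{N(k)}\]
decays exponentially.

Near $z$ the integrand equals $e^{-kD_z+ik\theta}$ up to a constant of modulus one. Here $\theta$ is the imaginary part of the holomorphic function $2\log(F(\cdot,z)/F(\cdot,w))$. The real part of this function is $D_w-D_z$, which is critical at $z$, so $\theta$ is critical at $z$ too. The complement of a neighborhood of $z$ contributes an exponentially small amount. Rescaling coordinates by $\sqrt k$ and using dominated convergence, we find
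\[\lim k^nI_k=c\,\Big|\int_{\CC^n}e^{-|x|^2+iB(x)}dx\Big|\]
with $c>0$ and $B$ a real quadratic form. Such a Gaussian integral is nonzero, a contradiction.
\end{proof}

By a \emph{fixed submanifold} we mean a connected component of the fixed locus of a group of holomorphic isometries. This includes $X$ itself.

\begin{corollary}\label{cor:basis}
Let $Y$ be a fixed submanifold of positive dimension, and let $\cH_1,\dots,\cH_\rho$ be the prime components of the divisor of $F|_{Y\times\overline Y}$.
\begin{enumerate}
\item For every $w\in Y$ the complement $Y\setminus H_w$ is contractible. We have $b_1(Y)=0$, and the components of $H_w\cap Y$ form a basis of $\Pic Y$.
\item The fibers $H_{j,w}\subset Y$ of the $\cH_j$ are distinct prime divisors for general $w\in Y$. Their classes $L_j$ are nef and form a basis of $\Pic Y$.
\end{enumerate}
In particular, if $Y$ is a curve, then $Y\cong\PP^1$, $\rho=1$, and $H_w\cap Y$ is a single point for every $w\in Y$.
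\end{corollary}
\begin{proof}
For $w\in Y$ the gradient of $D_w$ is tangent to $Y$. By Proposition~\ref{prop:morse}, the proper function $D_w$ on $U=Y\setminus H_w$ has a nondegenerate minimum and no other critical point. So $U$ is contractible. The sequence of the pair $(Y,U)$ gives $H^1(Y,\ZZ)=0$, and shows that the components of $H_w\cap Y$ freely generate $H^2(Y,\ZZ)$. This proves (1).

Since $w\notin H_{j,w}$, each $H_{j,w}$ is a divisor, and its class $L_j$ is base point free. For general $w$ these divisors are reduced and have no common components. Monodromy permutes the components of $H_{j,w}$ transitively, so they all have the same class. By (1) there is only one, and (2) follows.
\end{proof}

\subsection{Poles of Bochner Coordinates}
Take $Y=X$. As $b_1(X)=0$, we may write $F=\prod_jF_j^{m_j}$, where $F_j$ is a section of an exterior product of line bundles with divisor $\cH_j$. Define $\zeta_{j,v}$ in the same way as $\zeta_v$, with $F_j$ in place of $F$. Then $\zeta_v=\sum_j m_j\zeta_{j,v}$.

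Fix an arbitrary point $w$ and write
\[H_{j,w}=\sum_E a_{jE}E,\qquad a_E=\sum_jm_ja_{jE},\]
where $E$ runs over the components of $H_w$. By Corollary~\ref{cor:basis}, the matrix $(a_{jE})$ is invertible. So there are unique regular functions $\xi_{E,v}$ on $U_w$ with
\begin{equation}\label{eq:xi}
\zeta_{j,v}=\sum_Ea_{jE}\,\xi_{E,v}\quad\text{for all }j.
\end{equation}

\begin{theorem}\label{thm:poles}
For all $w$ and $v$ we have $\xi_{E,v}\in H^0(X,\CO(E))$. Consequently, the differentials of the functions in the spaces $H^0(X,\CO(E))$, with $E$ a component of $H_w$, span the cotangent space at $w$.
\end{theorem}
\begin{proof}
Let $v\neq0$, and drop it from the subscripts. Choose a modification $\sigma\colon\widetilde X\to X$ on which the exceptional locus and the preimages of $H_w$ and $\Div\zeta$ form a simple normal crossing divisor. For a component $G$ of this divisor put
\[A=1+\ord_GK_{\widetilde X/X},\qquad a_{jG}=\ord_GF_j(\cdot,w),\qquad a_G=\sum_jm_ja_{jG}.\]
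Near a general point of $G$ we use coordinates $(x,y)\in\CC\times\CC^{n-1}$ with $G=\{x=0\}$. There $\sigma^*\nu=|x|^{2A-2}\vartheta(x,y)\,dx\,dy$, where $\vartheta>0$ is smooth and $dx$, $dy$ are Lebesgue measures. Let $c_j(y)$ and $c(y)=\sum m_jc_j(y)$ be the coefficients of $x^{-A}$ in $\zeta_j$ and $\zeta$. Put $d\nu_G=\vartheta(0,y)\,dy$.

\emph{Step 1: the residue at $k=0$.} In normal crossing coordinates, the integrand of \eqref{eq:norm} is a positive smooth function times a product of factors $|x|^{2(\ord_G\zeta+A-1+ka_G)}$. Since the integral converges for all $k>0$, we have $\ord_G\zeta\ge-A$ for all $G$. Since it is $O(1/k)$ as $k\to0$, no two divisors with $\ord_G\zeta=-A$ meet. Multiplying \eqref{eq:norm} by $k$ and letting $k\to0$ therefore gives
\begin{equation}\label{eq:residue}
|v|^2=\pi\sum_{a_G>0}\int_G\frac{|c|^2}{a_G}\,d\nu_G.
\end{equation}

\emph{Step 2: the Crofton formula.} Let $t\mapsto w(t)$ be a holomorphic disc in $\overline X$ through $w$ with tangent vector $v$. Write $\avg_\epsilon$ for the average over $|t|=\epsilon$, and put
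\[J_j(z,\epsilon)=\avg_\epsilon\log|F_j(z,w(t))|^2-\log|F_j(z,w)|^2.\]
This is independent of frames, and it is nonnegative by subharmonicity. Because $\int D_{w(t)}d\nu$ is constant,
\begin{equation}\label{eq:crofton}
\sum_jm_j\int J_j\,d\nu=\avg_\epsilon\varphi(w(t))-\varphi(w)=|v|^2\epsilon^2+O(\epsilon^4).
\end{equation}

\emph{Step 3: a local lower bound.} Suppose $a_{jG}>0$. Consider a compact box $\{|x|\le\delta\}\times P$ that meets no other component of the normal crossing divisor. For small $t$, Weierstrass preparation writes $F_j(\sigma(x,y),w(t))$ as a unit times $\prod_{s=1}^{a_{jG}}(x-\phi_s(y,t))$. The roots tend to $0$ uniformly as $t\to0$, and the unit does not contribute to $J_j$. For $|\phi|<\delta$, Jensen's formula gives
\[\int_{|x|\le\delta}|x|^{2A-2}\log\frac{|x-\phi|^2}{|x|^2}\,dx=\frac{\pi}{A^2}|\phi|^{2A}.\]
Hence
\begin{equation}\label{eq:jensen}
\int_{|x|\le\delta}|x|^{2A-2}J_j\,dx=\frac{\pi}{A^2}\avg_\epsilon\sum_s|\phi_s|^{2A}.
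\end{equation}

The power sums $p_l=\sum_s\phi_s^l$ are holomorphic in $(y,t)$, so $\avg_\epsilon|p_l|^2\geq\epsilon^2|\partial_tp_l(y,0)|^2$. Expanding $\log\prod_s(1-\phi_s/x)$ shows that the coefficient of $x^{-l}$ in $\zeta_j$ is $-\partial_tp_l(y,0)/l$.

By \eqref{eq:crofton}, the integral of \eqref{eq:jensen} over $P$ is $O(\epsilon^2)$. For $l>A$ we have $|p_l|^2\le o(1)\sum_s|\phi_s|^{2A}$, and it follows that $\partial_tp_l(y,0)=0$. Thus $\zeta_j$ has a pole of order at most $A$ along $G$. In particular, the measure $|c_j|^2d\nu_G$ does not depend on the coordinates.

For $l=A$ we use $|p_A|^2\le a_{jG}\sum_s|\phi_s|^{2A}$. It shows that \eqref{eq:jensen} is at least $\pi\epsilon^2|c_j|^2/a_{jG}$.

\emph{Step 4: comparison.} Since $J_j\geq0$, we may add these lower bounds over finitely many disjoint boxes. Divide \eqref{eq:crofton} by $\epsilon^2$, let $\epsilon\to0$ and then $\delta\to0$, and let the sets $P$ exhaust almost all of each $G$. We obtain
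\begin{equation}\label{eq:lower}
|v|^2\geq\pi\sum_{a_G>0}\int_G\ \sum_{j:\,a_{jG}>0}\frac{m_j|c_j|^2}{a_{jG}}\,d\nu_G.
\end{equation}
If $a_{jG}=0$, then $\zeta_j$ is regular along $G$ and $c_j=0$. So Cauchy--Schwarz gives
\[\frac{|c|^2}{a_G}\le\sum_{j:\,a_{jG}>0}\frac{m_j|c_j|^2}{a_{jG}}.\]
By \eqref{eq:residue} and \eqref{eq:lower}, equality holds on every $G$. This means that $c_j=a_{jG}\,c/a_G$ for all $j$.

Finally, let $G$ be the strict transform of a component $E$ of $H_w$, so that $A=1$. We have shown that $\zeta$ has at most a simple pole along $E$, and that $\zeta_j-a_{jE}\zeta/a_E$ is regular along $E$ for every $j$. Inverting \eqref{eq:xi}, we see that $\xi_E$ has at most a simple pole along $E$, while $\xi_{E'}$ is regular along $E$ for $E'\neq E$. The last assertion follows from $\zeta=\sum a_E\xi_E$.
\end{proof}

\section{Torus actions and the Cox ring}\label{sec:tvars}
Assume now that $n\geq2$ and that a torus of dimension $n-1$ acts effectively on $X$. By Corollary~\ref{cor:basis} and Theorem~\ref{thm:known}, there is a maximal torus $T\subset\Aut^0(X)$ whose compact form acts by isometries. Either $\dim T=n$ and $X$ is toric, or $\dim T=n-1$ and $X$ is not toric.

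\subsection{Recollections on $T$-Varieties}
Let $\Box$ be the convex hull of the weights of $H^0(X,L)$. Given a face $\Phi$ of $\Box$, choose a one-parameter subgroup $\lambda$ which attains its minimum on $\Box$ exactly along $\Phi$. Its source $X_\Phi$ is a fixed submanifold. By \cite{BB}, taking limits under $\lambda$ defines an affine space bundle $\tau\colon X_\Phi^+\to X_\Phi$ on a dense open subset of $X$. A subtorus of dimension $\dim T-\dim\Phi$ acts faithfully on the normal spaces of $X_\Phi$, so
\[\dim X_\Phi\le\dim\Phi+n-\dim T.\]

Suppose that $\dim T=n-1$, and let $\psi\colon X\dashrightarrow\PP^1$ be the rational quotient. An invariant prime divisor is either \emph{horizontal}, that is, fixed pointwise by a one-parameter subgroup, or a component of a \emph{fiber} $\psi^*(P)$. The weight polytopes of the components of a fiber subdivide $\Box$. Indeed, they are the domains of linearity of the function $\Psi_P$ in the divisorial polytope of $(X,L)$; see \cite{IS1} and \cite[Section~3]{IS2}.

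\begin{theorem}[{\cite[Theorem~1.3]{HS}}]\label{thm:cox}
Let $P_0,\dots,P_r\in\PP^1$, with $r\geq1$, include all points whose fiber is not a reduced prime divisor. Introduce one variable for each horizontal divisor and one for each component of each $\psi^*(P_i)$. Let $M_i$ be the monomial corresponding to $\psi^*(P_i)$. Then the Cox ring of $X$ is the quotient of the polynomial ring by $r-1$ independent linear relations among the $M_i$. They are the relations among linear forms on $\PP^1$ vanishing at $P_0,\dots,P_r$.
\end{theorem}

A projective manifold with a polynomial Cox ring is toric. So in the non-toric case at least three fibers fail to be reduced and prime. We take exactly these as $P_0,\dots,P_r$. Then $r\geq2$, and each $M_i$ has degree at least two.

\subsection{Vertices and Edges}

\begin{lemma}\label{lem:vertex}
For every vertex $u$ of $\Box$, the source $X_u$ is a point $p$. We have $U_p\cong\A^n$, with semi-invariant coordinates $x_1,\dots,x_n$ such that the polar divisor of each $x_i$ on $X$ is reduced and prime.
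\end{lemma}
\begin{proof}
Let $w\in X_u$. As $w$ is fixed by $T$, the components $E$ of $H_w$ are invariant, and so are the spaces $H^0(X,\CO(E))$. By Theorem~\ref{thm:poles} there are semi-invariant local coordinates $x_1,\dots,x_n$ at $w$, each lying in one of these spaces.

Suppose that $X_u$ is a curve. Then $\dim T=n-1$, and $\tau$ is the quotient map $\psi$. One of the $x_i$ is invariant, hence pulled back from $X_u$. Its pole on $X_u$ is the unique point $w^*$ of $H_w\cap X_u$. Therefore the fiber over $w^*$ is reduced and prime. Since $w\mapsto w^*$ is an involution of $X_u$, this holds for all fibers. Then $X$ is toric, a contradiction.

So $X_u=\{p\}$, and $\lambda$ makes $\CO(U_p)$ a positively graded ring. It is generated by the $x_i$, by the graded Nakayama lemma.
\end{proof}

We call these points $p$ the \emph{vertices} of $X$. The components of $H_p$ are exactly the invariant prime divisors that do not contain $p$.

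\begin{lemma}\label{lem:edge}
The basis $\{e_1,\dots,e_\rho\}$ of $\Pic X$ given by the components of $H_p$ is the same for all vertices $p$.
\end{lemma}
\begin{proof}
It suffices to compare the two vertices $p,q$ of an edge $\Phi$. Put $S=X_\Phi$, so that $\dim S\le2$. We have $U_p=\tau^{-1}(S\cap U_p)$. The ring $R_p=\CO(S\cap U_p)=\CO(U_p)^\lambda$ is the polynomial ring in the $\lambda$-invariant coordinates $x_i$. The same applies to $q$.

Each of these $x_i$ has a pole on $S$, and its polar divisor on $X$ is prime. So its polar divisor on $S$ is prime, and $x_i$ is regular along every prime divisor of $X$ outside $X_\Phi^+$.

Every component $\Gamma$ of $S\setminus U_p$ is the polar divisor of one of these coordinates. Thus $\Gamma$ moves in a linear system, and it is nef because $\dim S\le2$. Conversely, a multiple of any ample class on $S$ has a semi-invariant section that does not vanish at $p$. The divisor of this section is supported on $S\setminus U_p$. Hence the components of $S\setminus U_p$ are a basis of $\Pic S$ which generates the nef cone. The components of $S\setminus U_q$ therefore have the same classes.

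The prime divisors outside $X_\Phi^+$ are common components of $H_p$ and $H_q$. The remaining components are the closures of the $\tau^{-1}(\Gamma)$. Let $\Gamma\subset S\setminus U_p$ and $\Gamma'\subset S\setminus U_q$ be distinct and linearly equivalent. Write $\Gamma'-\Gamma=\Div_S g$ with $g\in R_p$.

The function $f=F(\cdot,q)/F(\cdot,p)$ lies in $R_p$ and is divisible by $g$ in that ring, while $1/f\in R_q$. So $g$, $f/g$ and $1/f$ are regular along each prime divisor outside $X^+_\Phi$, and $g$ is a unit there. It follows that $\Div_Xg=\overline{\tau^{-1}(\Gamma')}-\overline{\tau^{-1}(\Gamma)}$, as required.
\end{proof}

\subsection{The Grading of the Cox Ring}

\begin{proposition}\label{prop:degrees}
If $X$ is toric, it is a product of projective spaces. Otherwise every variable in Theorem~\ref{thm:cox} has one of the degrees $e_1,\dots,e_\rho$. In that case $X$ is the complete intersection defined by the relations in the product of projective spaces whose $l$th factor has the variables of degree $e_l$ as coordinates.
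\end{proposition}
\begin{proof}
By Lemma~\ref{lem:edge}, an invariant prime divisor that misses some vertex has class $e_l$ for some $l$. This covers all invariant prime divisors in the toric case. In the non-toric case it covers the horizontal divisors. It also covers the components of reducible fibers, since their weight polytopes are smaller than $\Box$.

It remains to consider a fiber $\mu Z$, with $Z$ prime and $\mu\geq2$. In the coordinates at a vertex $p$, the map $\psi$ is a quotient $x^a/x^b$ of coprime nonconstant monomials. The fibers over $\CC^*$ restrict to nonzero reduced divisors on $U_p$. So we may assume that $x^a=x_1^\mu$ and $Z\cap U_p=\{x_1=0\}$. By Lemma~\ref{lem:vertex},
\[[Z]=e_l-\sum_{i\neq l}d_ie_i\qquad\text{with }d_i\geq0.\]
As $r\geq2$, one of the $P_i$ lies in $\CC^*$. Its fiber has a reduced component, so it must be reducible. The class $\mu[Z]$ of that fiber is then a nonnegative combination of the $e_i$. Hence all $d_i$ vanish.

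Finally, $X$ is the quotient of the semistable locus of the spectrum of its Cox ring with respect to an ample class \cite{ADHL}. Such a class lies in the interior of the cone spanned by the $e_l$. A point is therefore semistable exactly when some variable of each degree is nonzero at it.
\end{proof}

\section{The classification}\label{sec:class}

\begin{lemma}\label{lem:list}
If $X$ is not toric, it is a product of projective spaces with one of the following manifolds $X'$:
\begin{enumerate}
\item a smooth quadric of dimension $3$ or $4$;
\item the hypersurface $x_0y_0^b+x_1y_1^b+x_2y_2^b=0$ in $\PP^m\times\PP^2$, with $m\geq2$ and $b\geq1$;
\item the intersection $\sum x_iy_i=\sum\gamma_ix_iy_i=0$ in $\PP^3\times\PP^3$, with distinct $\gamma_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The monomials $M_i$ have the same multidegree and involve disjoint sets of variables. Factors in which this degree is zero split off, and we let $X'$ be what remains. Say it lies in a product of $h$ projective spaces. Call a variable of these factors \emph{free} if it occurs in no $M_i$.

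Any three of the $M_i$ satisfy a relation. By the Jacobian criterion, at a point where all $M_i$ vanish, at most two can vanish to order at least two. We test this at the points where a single chosen variable in each factor is nonzero.

If $h\geq3$, choose variables from $M_0$, $M_1$, $M_2$ in the first three factors. All monomials then vanish to order at least two, which is impossible.

Let $h=2$, with bidegree $(a,b)$ in the variables $x$ and $y$. Choose $x$ from $M_0$ and $y$ from $M_1$. Then $M_0$ has order at least $b$, $M_1$ has order at least $a$, and the others have order $a+b$. So there are two possibilities.
\begin{itemize}
\item We have $r=3$ and $a=b=1$. A free variable, chosen together with a variable of $M_0$, would violate the criterion. After rescaling we are in case (3).
\item We have $r=2$ and, say, $a=1$. If $b\geq2$, then $M_1$ must have order one at the point above, so $M_1=x_1y^b$. The other two monomials have this form for the same reason. A free $y$, chosen together with $x_0$, would violate the criterion. If $b=1$, there cannot be free variables in both factors. Either way we are in case (2).
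\end{itemize}

Let $h=1$. The criterion excludes free variables. If all $M_i$ are pure powers, then $X'$ is a curve with $b_1=0$, and $X$ would be toric. So some $M_i$ involves at least two variables. Choosing each of them in turn shows that $r=2$ and that $M_i$ has degree two. Thus $X'$ is a quadric in at most six variables, and it has dimension at least three because it is not toric.
\end{proof}

\begin{lemma}\label{lem:hyper}
In case (2) we have $m=2$ and $b=1$.
\end{lemma}
\begin{proof}
Suppose $m\geq3$. The group $\Aut^0(X')$ acts on $\PP^m\times\PP^2$. It preserves the subspace $x_0=x_1=x_2=0$ of $\PP^m$, over which the fiber dimension of $X'\to\PP^m$ jumps. The maps that add linear forms in $x_0,x_1,x_2$ to $x_3,\dots,x_m$ thus form a nontrivial normal unipotent subgroup. This contradicts Theorem~\ref{thm:known}, so $m=2$.

Suppose $b\geq2$. Consider the curve $C=\{x_0=y_0=0\}\subset X'$, placed over a torus fixed point of the other factors of $X$. It is a fixed submanifold. It contains the vertex $w$ at which only $x_1$ and $y_2$ are nonzero, and $t=y_1/y_2$ is a coordinate on $C$ at $w$. The components of $H_w$ that meet $C$ are $E_1=\{x_1=0\}$ and $E_2=\{y_2=0\}$. They have degrees $b$ and $1$ on $C$.

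Let $v\neq0$ be tangent to $\overline C$. By Theorem~\ref{thm:poles}, the function $\xi_{E_1,v}$ is a linear form in $x$ divided by $x_1$. On $C$ it is a multiple of $t^b$, so its derivative at $w$ is zero. For $E\neq E_1,E_2$ the function $\xi_{E,v}$ is constant on $C$. By \eqref{eq:xi}, the vector $\big(\tfrac{d}{dt}\zeta_{j,v}(w)\big)_j$ is a multiple of the column $(a_{jE_2})_j$.

On the other hand, $F|_{C\times\overline C}$ has only one prime factor, by Corollary~\ref{cor:basis}. Each $F_j$ restricts to a constant times the power of that factor with exponent $L_j\cdot C$. So the same vector is a nonzero multiple of $(L_j\cdot C)_j=(b\,a_{jE_1}+a_{jE_2})_j$. This contradicts the invertibility of $(a_{jE})$.
\end{proof}

\begin{lemma}\label{lem:four}
Case (3) does not occur.
\end{lemma}
\begin{proof}
The locus $Y=\{x_3=y_3=0\}$, again placed over a fixed point of the other factors, is a fixed submanifold. It is the graph of a standard Cremona transformation, that is, the toric del Pezzo surface of degree $6$. Its boundary curves $B_0,\dots,B_5$, numbered cyclically, are fixed submanifolds too.

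Let $w\in Y$ be general. By Corollary~\ref{cor:basis}, the curve $H=H_w\cap Y$ has four components, with linearly independent nef classes. Any two of them meet, by the Hodge index theorem. Since $Y\setminus H$ is contractible, $H^1(H,\ZZ)=0$. The components therefore form no cycle, so all four pass through one point $o$, and no two meet anywhere else.

Choose a one-parameter subgroup whose source on $Y$ is $B_i$, and let $w_i\in B_i$ be the limit of $w$. The divisor $H_z$ is invariant under this subgroup for every $z\in B_i$. So $w\in H_z$ implies $w_i\in H_z$, which means that $H\cap B_i\subset H_{w_i}\cap B_i$. The latter set is a single point. Hence $B_i$ meets at most one component of $H$, unless $o\in B_i$. As $w$ is general, $H$ misses the torus fixed points, so $o$ lies on at most one $B_i$.

Let $v_i$ be the primitive ray generators of the fan of $Y$. Each component $\Gamma$ of $H$ has nonnegative degrees on the $B_i$, not all zero, and $\sum(\Gamma\cdot B_i)v_i=0$. So $\Gamma$ meets at least two of the $B_i$. If $o$ lies on none of them, this requires eight boundary curves. If $o\in B_0$, the same relation shows that each of the four components meets $B_2$ or $B_3$. Both are impossible.
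\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,L)$ be a polarized manifold of dimension $n$ with an effective algebraic action of $(\CC^*)^{n-1}$. For a K\"ahler metric $\omega\in c_1(L)$ the following are equivalent:
\begin{enumerate}
\item $k\omega$ is balanced for infinitely many $k$;
\item $k\omega$ is balanced for all $k\geq1$;
\item $\omega$ is homogeneous, and $X$ is a product of projective spaces with a point, a quadric of dimension $3$ or $4$, or the manifold of full flags in $\CC^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). If $n=1$, then $X\cong\PP^1$ by Corollary~\ref{cor:basis}. If $n\geq2$, then Proposition~\ref{prop:degrees} and Lemmas~\ref{lem:list}--\ref{lem:four} show that $X$ is as stated in (3). In particular $X$ is a flag manifold, so every maximal compact subgroup of $\Aut^0(X)$ acts transitively. By Theorem~\ref{thm:known}, the connected isometry group of $\omega$ is such a subgroup. This proves (3).

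If (3) holds, the Bergman functions are invariant under a transitive group, which gives (2). Clearly (2) implies (1).
\end{proof}

\section{Applications to toric manifolds and threefolds}\label{sec:app}
Our first special case removes the assumptions on the dimension and the polarization from \cite[Theorem~1.2]{ALZ}.

\begin{corollary}
On a projective toric manifold other than a product of projective spaces, every polarized K\"ahler metric has only finitely many balanced multiples.
\end{corollary}
\begin{proof}
This follows from Proposition~\ref{prop:degrees}.
\end{proof}

The Fano threefolds Q, 2.24, 2.29, 2.32, 3.10, 3.19, 3.20, 4.4 and 4.7 with an action of a two-dimensional torus are K\"ahler--Einstein by \cite[Theorem~6.1]{IS2}. So the constant scalar curvature condition does not exclude any of them.

\begin{corollary}
Among these threefolds, only Q and 2.32 admit a regular quantization for some polarization.
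\end{corollary}
\begin{proof}
These two are the quadric and the manifold of full flags in $\CC^3$. The others do not appear in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
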